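\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{asW}{(WSC)}
\newtheorem*{asF}{(F)}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\de}{\delta_D}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ps}{P_D^\phi\sigma}

\title[Large solutions via the exit time]{Large solutions for the subordinate spectral Laplacian via the Brownian exit time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bio\v{c}i\'c and Wagner that the equation $\phi(-\Delta|_D)u=-f(u)$ has a large solution in a bounded $C^{1,1}$ domain, together with their bound on its blow-up rate. The supersolution is the expectation of a function of the Brownian exit time, so verifying it takes only an estimate in one variable. Interior regularity comes from the hypoellipticity of the heat operator. The proof also covers dimension two and dispenses with two of the original hypotheses.
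\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a bounded $C^{1,1}$ domain in $\R^d$, $d\ge2$, and let $L=\phi(-\Delta|_D)$, where $\Delta|_D$ is the Dirichlet Laplacian and $\phi$ is a complete Bernstein function with weak scaling at infinity. We are concerned with the problem
\begin{equation}\label{eq:problem}
\begin{array}{rcll}
Lu&=&-f(u)&\quad\text{in }D,\\
\frac{u}{\Ps}&=&\infty&\quad\text{on }\partial D,
\end{array}
\end{equation}
for a superlinear $f\ge0$. The reference function $\Ps$ is the Poisson integral of the surface measure $\sigma$ of $\partial D$. It is annihilated by $L$ and is itself infinite at the boundary, and a solution which blows up faster is called large. The model case is the spectral fractional Laplacian, $\phi(\lambda)=\lambda^s$, with $f(r)=r^p$.

The theory of large solutions for the Laplacian rests on the work of Keller \cite{Kel} and Osserman \cite{Oss}. For the fractional Laplacian they were constructed in \cite{CFQ,Aba}, and for generators of subordinate Brownian motions in \cite{CVW}. Abatangelo and Dupaigne \cite{AD} solved \eqref{eq:problem} in the model case for $1+s<p<1/(1-s)$. Bio\v{c}i\'c \cite{Bio} treated finite boundary data for general $\phi$, and that theory was extended to further spectral operators in \cite{BW2}. Building on \cite{Bio}, Bio\v{c}i\'c and Wagner \cite[Theorem 4.10]{BW} solved \eqref{eq:problem} for general $\phi$ and $f$.

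We reprove their result in Theorem \ref{t:main}. Besides the standing assumptions (WSC) and (F) of Subsection \ref{ss:assumptions}, it requires the integrability condition
\begin{equation}\label{eq:I}
\int_0^1 f\Big(\frac1{t\phi(1/t)}\Big)\,dt<\infty\tag{I}
\end{equation}
and the Keller--Osserman-type condition
\begin{equation}\label{eq:KO}
\int_r^\infty\frac{ds}{\phi^{-1}(\varphi(s)^{-2})}\lesssim\frac{r}{\phi^{-1}(\varphi(r)^{-2})},\qquad r\ge1,\tag{KO}
\end{equation}
where $\varphi(r)=\int_r^\infty F(s)^{-1/2}ds$ and $F(r)=\int_0^rf(s)\,ds$. The conclusion is that the solutions with boundary value $j$ increase, as $j\to\infty$, to a distributional and pointwise solution $u$ of \eqref{eq:problem}, and that
\begin{equation}\label{eq:rate}
0\le u\lesssim\psi\big(\phi(\de^{-2})^{-1/2}\big),\qquad\psi:=\varphi^{-1}.
\end{equation}
In \cite{BW} it is also assumed that $d\ge3$, that $f\in C^{1\vee(2\delta_2-2\delta_1+\varepsilon)}$ with $\delta_1,\delta_2$ the scaling exponents of $\phi$, and that
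\begin{equation}\label{eq:extra}
\lim_{s\downarrow0}\frac{\psi(s)}{s^2\phi^{-1}(s^{-2})}=\infty .
\end{equation}
Here $d\ge2$ and $f\in C^1$ suffice, and \eqref{eq:extra} turns out to follow from (F) and \eqref{eq:I}.

We keep the general scheme of \cite{AD,BW}, in which an increasing sequence of solutions is held below a supersolution by the maximum principle. The profile in \eqref{eq:rate} also comes from earlier work \cite{Aba,CVW,BW}. What changes is the proof of the two long steps.

The first step is the supersolution. In \cite{BW} it is a function of the distance to the boundary, and $L$ applied to it is estimated by decomposing $D$, passing to boundary charts, and using bounds on the jumping kernel and the renewal function. We use instead functions $Tk(x)=\ex_x[k(\tau)]$ of the Brownian exit time $\tau$. They are comparable to $k(\de^2)$, and the Dirichlet heat semigroup acts on them by translating $k$. Hence $L$ and its Green operator act on $k$ as convolution operators in one variable. This yields the supersolution, and also the boundary behaviour of the approximating solutions. Expressing harmonic functions of $L$ through the law of $\tau$ is a known device, see \cite{GPR,SV,DMZ}, and see \cite{HM} for exit laws under subordination. We use it here to build barriers.

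The second step is interior regularity. In \cite{AD,BW} it is obtained from Schauder estimates in $\R^d$ and a passage through the conjugate function $\lambda/\phi(\lambda)$. Like those papers, we compare the Dirichlet heat flow with the free one. However, we apply the comparison to the heat flow of $Lu$, and then one use of hypoellipticity gives a local formula for $u$. The standard semigroup proof of H\"older estimates (see \cite{Sti}) does the rest. We do not reprove the higher-order Schauder estimates of \cite{BW}, which are not needed. No result of \cite{AD,Bio,BW,CVW} on the operator $L$ is used in the proofs.

Section \ref{s:prelim} lists the classical facts that we quote and develops the exit time calculus. Section \ref{s:reg} treats regularity, and Section \ref{s:large} constructs the large solution.

\subsection*{Notation}
We write $\de(x)=\operatorname{dist}(x,\partial D)$, $\la v,w\ra=\int_Dvw\,dx$ and $X=L^1(D,\de(x)dx)$. The symbols $\wedge$ and $\vee$ denote minimum and maximum. The relation $a\lesssim b$ means $a\le Cb$ with a constant independent of the variables, and $a\asymp b$ means $a\lesssim b\lesssim a$. Limits at $\partial D$ are limits as $\de(x)\to0$.

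\section{Preliminaries}\label{s:prelim}

\subsection{Assumptions}\label{ss:assumptions}
The following two assumptions are in force throughout.

\begin{asW}
We have $\phi(\lambda)=\int_0^\infty(1-e^{-\lambda t})\mu(t)\,dt$ with $\mu$ completely monotone. For some $a_1,a_2>0$ and $\delta_1,\delta_2\in(0,1)$,
\[
a_1\lambda^{\delta_1}\le\phi(\lambda t)/\phi(t)\le a_2\lambda^{\delta_2},\qquad\lambda,t\ge1.
\]
\end{asW}

\begin{asF}
The function $f\in C^1([0,\infty))$ vanishes at $0$ and is positive elsewhere. For some $0<m\le M$,
\[
(1+m)f(r)\le rf'(r)\le(1+M)f(r),\qquad r>0.
\]
\end{asF}

All our solutions will be nonnegative, so we may set $f=0$ on $(-\infty,0)$. Then $f$ is nondecreasing and locally Lipschitz on $\R$, and
\begin{equation}\label{eq:f}
\Lambda^{1+m}f(r)\le f(\Lambda r)\le\Lambda^{1+M}f(r),\qquad\Lambda\ge1.
\end{equation}
Since $1\wedge s\le2(1-e^{-s})$, $\mu$ decreases and $\phi$ is concave,
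\begin{equation}\label{eq:mu}
\int_0^\infty(1\wedge\lambda t)\mu(t)\,dt\le2\phi(\lambda),\qquad t\mu(t)\le4\phi(1/t),\qquad\lambda\phi'(\lambda)\le\phi(\lambda).
\end{equation}

As $\phi$ is an unbounded complete Bernstein function, $1/\phi$ is the Laplace transform of a completely monotone function $\uu>0$, the potential density \cite[Chapters 7 and 11]{SSV}. For every $R>0$ it satisfies the well-known bounds
\begin{equation}\label{eq:u}
t\uu(t)\le\int_0^t\uu(s)\,ds\le\frac{e}{\phi(1/t)}\quad(t>0),\qquad\uu(t)\asymp\frac1{t\phi(1/t)}\quad(0<t\le R).
\end{equation}
The upper bounds follow by evaluating the Laplace transform at $1/t$. They give $1/\phi(\lambda)\le e/\phi(1/t)+\uu(t)/\lambda$. Fix $\varepsilon\in(0,1)$ with $a_1\varepsilon^{-\delta_1}\ge2e$ and take $\lambda=\varepsilon/t$. For $t\le\varepsilon$ we get $\uu(t)\ge\lambda/(2\phi(\lambda))\ge\varepsilon/(2t\phi(1/t))$, which proves the lower bound. By \eqref{eq:u} and (WSC), $t^{\delta_2-1}\lesssim\uu(t)\lesssim t^{\delta_1-1}$ on $(0,1]$.

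\subsection{Heat kernel and Green function}
Let $W$ be Brownian motion with generator $\Delta$. Its semigroup $H_t$ has the kernel
\begin{equation}\label{eq:p}
p(t,y)=(4\pi t)^{-d/2}e^{-|y|^2/4t}\lesssim|y|^{-d}\big(1\wedge t|y|^{-2}\big).
\end{equation}
Let $\tau$ be the exit time of $W$ from $D$, and let $P_t$ be the killed semigroup, with symmetric kernel $p_D$. Then $P_t1(x)=\p_x(\tau>t)<1$ and $\sup_x\ex_x\tau<\infty$. Hunt's formula reads
\begin{equation}\label{eq:hunt}
p(t,x-y)-p_D(t,x,y)=\ex_x[p(t-\tau,W_\tau-y);\,\tau<t].
\end{equation}
Let $\theta$ be the exit time from the unit ball of Brownian motion started at its centre. Stopping on the ball $B(x,\de(x))$ and scaling, we get
\begin{equation}\label{eq:theta}
\p_x(\tau\le t)\le\p(\de(x)^2\theta\le t),\qquad\text{where}\quad\p(\theta\le t)\lesssim e^{-c/t}.
\end{equation}

We quote three classical facts about bounded $C^{1,1}$ domains, see \cite{Dav,Zha,Son} and the summary in \cite[Section 2]{Bio}. The first Dirichlet eigenfunction $e_1>0$, with eigenvalue $\lambda_1$, satisfies $e_1\asymp\de$. The function $p_D(t,x,\cdot)$ belongs to $C^1(\overline D)$. Finally,
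\begin{equation}\label{eq:pD}
p_D(t,x,y)\lesssim\de(x)\de(y)\,t^{-1-d/2}e^{-c|x-y|^2/t},\qquad t>0,\ x,y\in D.
\end{equation}

We give $X$ the norm $\|v\|=\la|v|,e_1\ra$, so that $\|P_tv\|\le e^{-\lambda_1t}\|v\|$. By \eqref{eq:pD}, $P_t$ maps $X$ boundedly into $L^\infty(D)\subset L^2(D)$, and hence $P_tv\in C^\infty(D)$ for $v\in X$. The Green operator, Green function and Poisson integral of $L$ are
\[
G=\int_0^\infty\uu(t)P_t\,dt,\quad G(x,y)=\int_0^\infty\uu(t)p_D(t,x,y)\,dt,\quad
\Ps(x)=-\int_{\partial D}\partial_{\mathbf n}G(x,z)\,\sigma(dz),
\]
where $\mathbf n$ is the outer normal at $z$. We abbreviate $h=\Ps$.

On $L^2(D)$ we have $G=L^{-1}$. On $X$ the operator $G$ is compact. Indeed, the integral over $(0,\varepsilon)$ has norm at most $\int_0^\varepsilon\uu(t)\,dt$, and the rest is $P_\varepsilon$ times a bounded operator. The operator $P_\varepsilon$ is compact on $X$, since $P_{\varepsilon/2}$ maps $X$ boundedly into $L^2(D)$ and is compact on $L^2(D)$.

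\subsection{Types of solutions and comparison}
For $\xi\in C_c^\infty(D)$ we have $\xi-P_t\xi=-\int_0^tP_s\Delta\xi\,ds$. With $C_\xi=C\|\Delta\xi/e_1\|_\infty$ this gives
\begin{equation}\label{eq:test}
|\xi-P_t\xi|\le C_\xi(1\wedge t)e_1,\qquad|P_tL\xi|\le C_\xi e^{-\lambda_1t}e_1\quad(t\ge0),
\end{equation}
where we used $L\xi=\int_0^\infty(\xi-P_t\xi)\mu(t)\,dt$. These bounds justify Fubini's theorem whenever we pair with an element of $X$. In particular, for $v\in X$ and $t\ge0$,
\begin{equation}\label{eq:flow}
\la v,P_tL\xi\ra=\la v,L\xi\ra+\int_0^t\la v,P_sL\Delta\xi\ra\,ds,\qquad
\int_0^\infty\uu(s)\la v,P_sL\xi\ra\,ds=\la v,\xi\ra.
\end{equation}

A function $u\in X$ solves $Lu=b$ \emph{in the distributional sense} if $\la u,L\xi\ra=\la b,\xi\ra$ for all $\xi\in C_c^\infty(D)$. By \eqref{eq:flow}, $u=Gb$ is such a solution for every $b\in X$. The equation holds \emph{pointwise} if, for every $x\in D$,
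\begin{equation}\label{eq:pv}
\lim_{\varepsilon\downarrow0}\int_{D\setminus B(x,\varepsilon)}\big(u(x)-u(z)\big)J_D(x,z)\,dz+\kappa(x)u(x)=b(x),
\end{equation}
where $J_D(x,z)=\int_0^\infty p_D(t,x,z)\mu(t)\,dt$ and $\kappa=\int_0^\infty(1-P_t1)\mu(t)\,dt$. These are the definitions of \cite{BW}. For comparison arguments it is more convenient to use
\[
\LL v(x)=\int_0^\infty\big(v(x)-P_tv(x)\big)\mu(t)\,dt.
\]
We write $\LL v(x)$ only when the integral converges absolutely.

\begin{lem}\label{l:comparison}
Let $v,w\in X\cap C(D)$ satisfy $\LL v+f(v)\le0\le\LL w+f(w)$ in $D$. If $v\le w$ near $\partial D$, then $v\le w$ in $D$.
\end{lem}

\begin{proof}
Otherwise $z=v-w$ attains a positive maximum at some $x\in D$. Then $P_tz(x)\le z(x)P_t1(x)<z(x)$ for all $t>0$. Hence $0<\LL z(x)\le f(w(x))-f(v(x))\le0$, which is absurd.
\end{proof}

\subsection{Functions of the exit time}
For a Borel function $k:(0,\infty)\to[0,\infty)$, extended by zero to $(-\infty,0]$, put $Tk(x)=\ex_x[k(\tau)]$. The Markov property gives the first of the identities
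\begin{equation}\label{eq:shift}
P_sTk(x)=\ex_x[k(\tau-s)],\qquad GTk=T(\uu*k),
\end{equation}
and integrating it against $\uu(s)\,ds$ gives the second.

Call $k$ \emph{admissible} if it is continuous and nonincreasing on $(0,\infty)$ and, for some $a>0$,
\[
k(st)\lesssim s^{-a}k(t),\qquad0<s\le1,\quad0<t\le(\operatorname{diam}D)^2.
\]
By \eqref{eq:u}, $\uu$ is admissible. By \eqref{eq:f}, $f\circ k$ is admissible whenever $k$ is.

\begin{lem}\label{l:exit}
If $k$ is admissible, then $Tk\in C(D)$ and $Tk\asymp k(\de^2)$ in $D$. If also $\int_0^1k(t)\,dt<\infty$, then $Tk\in X$.
\end{lem}

\begin{proof}
Write $\rho=\de(x)$. By \eqref{eq:theta},
\[
Tk(x)\le\ex\,k(\rho^2\theta)\lesssim k(\rho^2)\,\ex(\theta\wedge1)^{-a}\lesssim k(\rho^2).
\]
The exterior ball condition gives $|B(x,2\rho)\setminus D|\gtrsim\rho^d$. Thus $\p_x(\tau\le\rho^2)\ge\p_x(W_{\rho^2}\notin D)\gtrsim1$, and so $Tk(x)\gtrsim k(\rho^2)$.

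Continuity follows from the formula $Tk=k(\infty)-\int_0^\infty(1-P_t1)\,dk(t)$ by dominated convergence, the majorant being supplied by \eqref{eq:theta}. Finally, $\la P_t1,e_1\ra=e^{-\lambda_1t}\|1\|$, whence $\|Tk\|=\|1\|\int_0^\infty k(t)\lambda_1e^{-\lambda_1t}dt$.
\end{proof}

\begin{lem}\label{l:h}
We have $h=T\uu$. In particular, $h\in X\cap C(D)$ and $h\asymp\uu(\de^2)\to\infty$ at $\partial D$. Moreover, $Lh=0$ in the distributional sense.
\end{lem}

\begin{proof}
By the heat equation and the divergence theorem, the density of $\tau$ under $\p_x$ is
\[
w_t(x)=-\partial_tP_t1(x)=-\int_{\partial D}\partial_{\mathbf n}p_D(t,x,z)\,\sigma(dz).
\]
By \eqref{eq:pD}, the normal derivative of $G(x,\cdot)$ may be taken under the time integral. Hence $h=\int_0^\infty\uu(t)w_t\,dt=T\uu$, and Lemma \ref{l:exit} applies. For $\xi\in C_c^\infty(D)$, the first identity in \eqref{eq:flow} gives $\la w_t,L\xi\ra=-\la1,P_tL\Delta\xi\ra$. The second then gives $\la h,L\xi\ra=-\la1,\Delta\xi\ra=0$.
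\end{proof}

\section{Regularity of distributional solutions}\label{s:reg}

We first show that, locally and up to a smooth function, a solution is an explicit convolution in $\R^d$. The only tool is the hypoellipticity of the heat operator: a distribution solving the heat equation in an open subset of $\R\times\R^d$ is a smooth function \cite[Section 4.4]{Hor}.

\begin{lem}\label{l:local}
Let $u\in X$ solve $Lu=b\in L^\infty_{loc}(D)$ in the distributional sense. Let $B$ be an open ball with $\overline B\subset D$, let $\eta\in C_c^\infty(D)$ equal $1$ on $B$, and put
\[
v=\int_0^1\uu(t)H_t(\eta b)\,dt.
\]
Then $u-v$ agrees a.e.\ in $B$ with a function in $C^\infty(B)$.
\end{lem}

\begin{proof}
Since $P_{t/2}u\in L^2(D)$, the function $LP_tu$ is well defined for $t>0$. Set
\[
Z(t)=LP_tu-H_t(\eta b)\quad(t>0),\qquad Z(t)=0\quad(t\le0).
\]
For $\xi\in C_c^\infty(B)$ and $t>0$ we have $\la Z(t),\xi\ra=\la u,P_tL\xi\ra-\la\eta b,H_t\xi\ra$. By \eqref{eq:test}, this is at most $C\|\xi\|_{C^2}$ in absolute value, so $Z$ is a distribution on $\R\times B$. By \eqref{eq:flow}, its derivative in $t$ is $\la Z(t),\Delta\xi\ra$, and its limit as $t\downarrow0$ is $\la u,L\xi\ra-\la b,\xi\ra=0$. There is thus no jump at $t=0$, and $\partial_tZ=\Delta Z$ in all of $\R\times B$. Therefore $Z\in C^\infty(\R\times B)$.

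The second identity in \eqref{eq:flow} now shows that, a.e.\ in $B$,
\[
u=v+\int_0^1\uu(t)Z(t)\,dt+\int_1^\infty\uu(t)LP_tu\,dt.
\]
The middle term is smooth in $B$. The last term is $q(-\Delta|_D)P_{1/2}u$, where
\[
q(\lambda)=\phi(\lambda)\int_1^\infty\uu(t)e^{-\lambda(t-1/2)}dt\le e^{-\lambda/2},
\]
because $\uu(t)\le\uu(t-1)$. It therefore lies in $P_{1/2}L^2(D)\subset C^\infty(D)$.
\end{proof}

\begin{thm}\label{t:reg}
Put $\alpha=\delta_1\wedge(1-\delta_2)$. Let $u\in X$ solve $Lu=b\in L^\infty_{loc}(D)$ in the distributional sense.
\begin{enumerate}
\item[(i)] The function $u$ has a version in $C^\alpha_{loc}(D)$. These versions are locally equicontinuous when $(u,b)$ ranges over a bounded subset of $X\times L^\infty_{loc}(D)$.
\item[(ii)] If $b\in C^\alpha_{loc}(D)$, then this version satisfies $\LL u(x)=b(x)$ and \eqref{eq:pv} for every $x\in D$.
\end{enumerate}
\end{thm}

\begin{proof}
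Take $B=B(x_0,3r)$ with $r<1$ and $\overline B\subset D$. Let $\eta$ and $v$ be as in Lemma \ref{l:local}.

(i) As $\eta b$ is bounded,
\[
|H_t(\eta b)(x+y)-H_t(\eta b)(x)|\lesssim1\wedge|y|t^{-1/2}\le|y|^\alpha t^{-\alpha/2}.
\]
Since $\uu(t)\lesssim t^{\delta_1-1}$ on $(0,1]$, we get $v\in C^\alpha(\R^d)$, and hence $u\in C^\alpha_{loc}(D)$. The solution pairs $(u,b)$ form a closed subspace of the Fr\'echet space $X\times L^\infty_{loc}(D)$. On it, the map $(u,b)\mapsto u\in C^\alpha(\overline B)$ is continuous by the closed graph theorem. This gives the equicontinuity.

(ii) Now $\eta b\in C^\alpha(\R^d)$. Thus $H_t(\eta b)$ is bounded in $C^\alpha(\R^d)$, and $|\nabla^2H_t(\eta b)|\lesssim t^{\alpha/2-1}$ because $\nabla^2p(t,\cdot)$ has integral zero. For $|y|\le1$ it follows that
\[
|v(x+y)+v(x-y)-2v(x)|\lesssim|y|^\alpha\int_0^{|y|^2}\uu(t)\,dt+|y|^2\int_{|y|^2}^1t^{\alpha/2-1}\uu(t)\,dt\lesssim\frac{|y|^\alpha}{\phi(|y|^{-2})}.
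\]
Here the first integral is bounded by \eqref{eq:u}. In the second we used $\uu(t)\lesssim t^{-1}(t/|y|^2)^{\delta_2}/\phi(|y|^{-2})$, which follows from \eqref{eq:u} and (WSC), and $\alpha/2+\delta_2<1$. Smooth functions obey the same bound locally, since $|y|^2\le|y|^{\alpha+2\delta_2}\lesssim|y|^\alpha/\phi(|y|^{-2})$. By Lemma \ref{l:local},
\begin{equation}\label{eq:second}
|u(x+y)+u(x-y)-2u(x)|\lesssim\frac{|y|^\alpha}{\phi(|y|^{-2})},\qquad x\in B(x_0,r),\ |y|\le r.
\end{equation}

For $x\in B(x_0,r)$ and $\varepsilon\le r$ write $u(x)-P_tu(x)=N_\varepsilon(t,x)+M_\varepsilon(t,x)$, where
\begin{align*}
N_\varepsilon(t,x)&=\int_{B(x,\varepsilon)}\big(u(x)-u(z)\big)p_D(t,x,z)\,dz,\\
M_\varepsilon(t,x)&=\int_{D\setminus B(x,\varepsilon)}\big(u(x)-u(z)\big)p_D(t,x,z)\,dz+\big(1-P_t1(x)\big)u(x).
\end{align*}
By \eqref{eq:pD} and \eqref{eq:theta}, $|M_\varepsilon|\le C_\varepsilon(1\wedge t)$, even with absolute values inside the integral. So, by Fubini's theorem, $\int_0^\infty M_\varepsilon\,\mu(t)\,dt$ is the left side of \eqref{eq:pv} before the limit is taken.

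In $N_\varepsilon$ we have $\de(z)\ge r$, so $0\le p(t,x-z)-p_D(t,x,z)\lesssim1\wedge t$ by \eqref{eq:hunt} and \eqref{eq:p}. Replacing $p_D$ by the even kernel $p$ and using \eqref{eq:second}, we obtain
\[
|N_\varepsilon(t,x)|\lesssim n_\varepsilon(t):=\int_{|y|<\varepsilon}\frac{|y|^\alpha}{\phi(|y|^{-2})}\,p(t,y)\,dy+\varepsilon^d(1\wedge t).
\]
By \eqref{eq:p} and \eqref{eq:mu}, $\int_0^\infty p(t,y)\mu(t)\,dt\lesssim|y|^{-d}\phi(|y|^{-2})$. Hence $\int_0^\infty n_\varepsilon(t)\mu(t)\,dt\lesssim\varepsilon^\alpha$.

Taking $\varepsilon=r$, we see that the integral $\LL u(x)$ has an integrable majorant independent of $x\in B(x_0,r)$. So $\LL u$ is defined and continuous in $D$. Letting $\varepsilon\downarrow0$, we see that it equals the left side of \eqref{eq:pv}. Finally, for $\xi\in C_c^\infty(D)$, the local majorants and \eqref{eq:test} give
\[
\la\LL u,\xi\ra=\int_0^\infty\la u,\xi-P_t\xi\ra\,\mu(t)\,dt=\la u,L\xi\ra=\la b,\xi\ra.
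\]
Both $\LL u$ and $b$ are continuous, so they agree everywhere.
\end{proof}

\begin{cor}\label{c:reg}
If $u\in X\cap L^\infty_{loc}(D)$ solves $Lu=-f(u)$ in the distributional sense, then it has a continuous version. This version solves the equation pointwise and satisfies $\LL u+f(u)=0$ in $D$.
\end{cor}

\begin{proof}
By part (i) of Theorem \ref{t:reg}, $u\in C^\alpha_{loc}(D)$. Then $f(u)\in C^\alpha_{loc}(D)$, and part (ii) applies.
\end{proof}

\section{Large solutions}\label{s:large}

From now on we assume \eqref{eq:I} and \eqref{eq:KO}. We begin with the solutions that have the finite boundary value $j$. Their existence is known from \cite{Bio}, but the exit time calculus gives a short proof which also yields their boundary behaviour and their monotonicity in $j$.

\begin{lem}\label{l:moderate}
For each $j\in\N$ there is exactly one $u_j\in X\cap C(D)$ such that
\begin{equation}\label{eq:uj}
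u_j=jh-Gf(u_j)\quad\text{a.e.\ in }D.
\end{equation}
It solves $Lu_j=-f(u_j)$ in the distributional sense, and $\LL u_j+f(u_j)=0$ in $D$. Moreover, $u_j/h\to j$ at $\partial D$ and $0\le u_j\le u_{j+1}$.
\end{lem}

\begin{proof}
The function $k=f\circ\uu$ is admissible, and $\int_0^1k(t)\,dt<\infty$ by \eqref{eq:I}, \eqref{eq:u} and \eqref{eq:f}. By Lemmas \ref{l:exit} and \ref{l:h}, $f(jh)\le C_jTk\in X$. Since $\uu$ and $k$ are nonincreasing,
\[
(\uu*k)(t)\le\uu(t/2)\int_0^{t/2}k(s)\,ds+k(t/2)\int_0^{t/2}\uu(s)\,ds.
\]
For $t\le1$, the right side is $\lesssim\uu(t)\int_0^tk(s)\,ds$, by \eqref{eq:u} and $tk(t/2)\le2\int_0^tk(s)\,ds$. For $t$ bounded away from $0$, it is $O(t)$. Hence $(\uu*k)(t)\le\varepsilon\uu(t)+C_\varepsilon t$ for every $\varepsilon>0$. Now \eqref{eq:shift} and $\sup_x\ex_x\tau<\infty$ give
\begin{equation}\label{eq:small}
Gf(jh)\le\varepsilon h+C_{\varepsilon,j}\qquad\text{for every }\varepsilon>0.
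\end{equation}

The map $b\mapsto f(jh-Gb)$ sends the bounded closed convex set $\{b\in X:0\le b\le f(jh)\}$ into itself. It is continuous with relatively compact range, because $G$ is compact and $v\mapsto f(jh-v)$ is continuous on $\{v\in X:v\ge0\}$ by dominated convergence. Schauder's theorem gives a fixed point $b$, and $jh-Gb$ solves \eqref{eq:uj}.

Let $u_j\in X$ be any solution of \eqref{eq:uj}. Then $u_j\le jh$, so \eqref{eq:small} gives
\[
(j-\varepsilon)h-C_{\varepsilon,j}\le u_j\le jh.
\]
Thus $u_j$ is locally bounded, and $Lu_j=-f(u_j)$ in the distributional sense by Lemma \ref{l:h}. By Corollary \ref{c:reg}, its continuous version satisfies $\LL u_j+f(u_j)=0$. Since $h\to\infty$ at $\partial D$, we also have $u_j/h\to j$ there.

In particular $0\le u_j\le u_{j+1}$ near $\partial D$, and Lemma \ref{l:comparison} extends both inequalities to $D$. For $\Lambda>1$ we have $\LL(\Lambda u_j)+f(\Lambda u_j)\ge0$ by \eqref{eq:f}. By the same lemma, any other continuous solution of \eqref{eq:uj} is at most $\Lambda u_j$. Letting $\Lambda\downarrow1$ and exchanging the two solutions proves uniqueness.
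\end{proof}

\subsection{Construction of a supersolution}
Integrating (F) gives $(2+m)F(r)\le rf(r)\le(2+M)F(r)$, so that $s^{2+m}\le F(rs)/F(r)\le s^{2+M}$ for $s\ge1$. Inserting this into $\varphi(r)=r\int_1^\infty F(rs)^{-1/2}ds$, we recover the relations (cf.\ \cite{Aba})
\begin{equation}\label{eq:varphi}
\varphi(r)^{-2}\asymp\frac{f(r)}r,\qquad-r\varphi'(r)\ge\frac m2\,\varphi(r),\qquad r>0.
\end{equation}
In particular, $\varphi$ is a decreasing bijection of $(0,\infty)$. For $t>0$ define
\[
g_0(t)=\psi\big(\phi(1/t)^{-1/2}\big),\qquad g(t)=g_0(t)\vee1.
\]

\begin{lem}\label{l:g}
The function $g$ is admissible, and $g(t)/\uu(t)\to\infty$ as $t\downarrow0$. For $t>0$,
\begin{equation}\label{eq:g}
0\le-tg'(t)\le\frac{g(t)}m\ \text{ a.e.},\qquad\phi(1/t)g(t)\lesssim f(g(t)),\qquad\int_0^tg(s)\,ds\lesssim tg(t).
\end{equation}
\end{lem}

\begin{proof}
Take the logarithmic derivative of $\varphi(g_0(t))^{-2}=\phi(1/t)$. By \eqref{eq:varphi} and \eqref{eq:mu}, $0\le-tg_0'\le g_0/m$. This gives the first bound and shows that $t^{1/m}g(t)$ is nondecreasing, so $g$ is admissible. The second bound holds because $\phi(1/t)\asymp f(g_0)/g_0\le f(g)/g$.

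The inverse of $g_0$ is $g_0^{-1}(r)=1/\phi^{-1}(\varphi(r)^{-2})$, which is the integrand in \eqref{eq:KO}. Also $g(t)\ge1$ and $g_0^{-1}(g(t))\le t$. The layer cake formula and \eqref{eq:KO} therefore give
\[
\int_0^tg(s)\,ds=tg(t)+\int_{g(t)}^\infty g_0^{-1}(r)\,dr\lesssim tg(t).
\]

Finally, $f\circ\uu$ is nonincreasing and integrable near $0$, so $tf(\uu(t))\to0$ as $t\downarrow0$. By \eqref{eq:u} and the second bound in \eqref{eq:g},
\[
\frac{f(\uu(t))}{\uu(t)}\asymp tf(\uu(t))\,\phi(1/t)=o\Big(\frac{f(g(t))}{g(t)}\Big).
\]
If $g(t)\le N\uu(t)$ with $N\ge1$, then $f(g(t))/g(t)\le N^Mf(\uu(t))/\uu(t)$ by \eqref{eq:f}. For fixed $N$ this is impossible once $t$ is small. Hence $g/\uu\to\infty$.
\end{proof}

\begin{rem}
After the substitution $s=\phi(1/t)^{-1/2}$, the limit $g/\uu\to\infty$ is exactly \eqref{eq:extra}. Its proof did not use \eqref{eq:KO}.
\end{rem}

\begin{lem}\label{l:super}
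For large $\Lambda$, the function $\overline u=\Lambda Tg$ belongs to $X\cap C(D)$ and satisfies $\LL\overline u+f(\overline u)\ge0$ in $D$. Moreover, $\overline u\asymp g(\de^2)$ in $D$ and $\overline u/h\to\infty$ at $\partial D$.
\end{lem}

\begin{proof}
Everything except the inequality follows from Lemmas \ref{l:exit}, \ref{l:h} and \ref{l:g}. For $s\le t/2$, the first bound in \eqref{eq:g} gives $|g(t)-g(t-s)|\lesssim g(t)s/t$. For $s>t/2$ we use $|g(t)-g(t-s)|\le g(t)+g(t-s)$ and $\mu(s)\le\mu(t/2)$, recalling that $g=0$ on $(-\infty,0]$. By \eqref{eq:mu} and \eqref{eq:g}, for all $t>0$,
\begin{align*}
\int_0^\infty|g(t)-g(t-s)|\,\mu(s)\,ds&\lesssim g(t)\int_0^\infty\Big(1\wedge\frac st\Big)\mu(s)\,ds+\mu(t/2)\int_0^tg(s)\,ds\\
&\lesssim\phi(1/t)g(t)\lesssim f(g(t)).
\end{align*}
Put $t=\tau$ and take expectations. By \eqref{eq:shift}, Lemma \ref{l:exit} and \eqref{eq:f},
\[
\int_0^\infty|Tg-P_sTg|\,\mu(s)\,ds\lesssim T(f\circ g)\asymp f(g(\de^2))\asymp f(Tg).
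\]
Thus $|\LL Tg|\le Cf(Tg)$ in $D$. If $\Lambda^m\ge C\vee1$, then \eqref{eq:f} gives $-\LL\overline u\le\Lambda^{1+m}f(Tg)\le f(\overline u)$.
\end{proof}

\subsection{Existence of a large solution}

\begin{thm}\label{t:main}
Let $D\subset\R^d$, $d\ge2$, be a bounded $C^{1,1}$ domain, and assume \textup{(WSC)}, \textup{(F)}, \eqref{eq:I} and \eqref{eq:KO}. Then the solutions $u_j$ of \eqref{eq:uj} increase to a continuous function $u\in L^1(D,\de(x)dx)$ which solves $\phi(-\Delta|_D)u=-f(u)$ in $D$, both in the distributional sense and pointwise, and
\[
\lim_{x\to\partial D}\frac{u(x)}{\Ps(x)}=\infty.
\]
The function $u$ satisfies \eqref{eq:rate}. Every nonnegative, locally bounded distributional solution with this boundary limit is at least $u$ almost everywhere.
\end{thm}

\begin{proof}
At $\partial D$ we have $u_j/h\to j$ and $\overline u/h\to\infty$, so $u_j\le\overline u$ near $\partial D$. Lemma \ref{l:comparison} gives $0\le u_j\le\overline u$ in $D$. Hence $u=\lim_ju_j$ lies in $X\cap L^\infty_{loc}(D)$. It satisfies \eqref{eq:rate}, because $\overline u\asymp g(\de^2)\asymp g_0(\de^2)$ on the bounded set $D$. By Theorem \ref{t:reg}(i) the $u_j$ are locally equicontinuous, so $u$ is continuous.

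Let $\xi\in C_c^\infty(D)$. Since $|L\xi|\lesssim\de$, $\overline u\in X$ and $f(\overline u)$ is locally bounded, we can pass to the limit in $\la u_j,L\xi\ra=-\la f(u_j),\xi\ra$ by dominated convergence. Thus $u$ is a distributional solution, and by Corollary \ref{c:reg} it is a pointwise one. As $u\ge u_j$, we have $\liminf_{x\to\partial D}u(x)/h(x)\ge j$ for every $j$.

Let $v$ be another solution as in the statement. By Corollary \ref{c:reg} we may take $v$ continuous, with $\LL v+f(v)=0$. Lemma \ref{l:comparison} gives $u_j\le v$ for all $j$, and so $u\le v$.
\end{proof}

\begin{rem}
The boundary condition also holds in the weak $L^1$ sense considered in \cite{BW}. Indeed, let $\zeta\in C(\overline D)$ be nonnegative and not identically zero on $\partial D$. Then $t^{-1}\int_{\{\de\le t\}}\zeta\,dx\to\int_{\partial D}\zeta\,d\sigma>0$ as $t\downarrow0$, and therefore $t^{-1}\int_{\{\de\le t\}}(u/h)\zeta\,dx\to\infty$. The upper bound in \cite{BW} is written as $\psi(V(\de))$, where $V$ is the renewal function. It agrees with \eqref{eq:rate} up to constants, since $V(t)\asymp\phi(t^{-2})^{-1/2}$ on bounded intervals.
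\end{rem}

\end{document}
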